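\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sol}{\operatorname{Sol}}

\begin{document}

\title{\bf Free energy of the periodic $\tau_2$-model\\ with arbitrary complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
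\maketitle

\begin{abstract}
The growth rate of the largest transfer matrix eigenvalue of the periodic $\tau_2$-model (Baxter--Bazhanov--Stroganov model) is determined for arbitrary complex parameters, at every root of unity of odd order. It is given by the unique solution of a finite system of integral equations, whose only inputs are the quantum determinant and the Lyapunov exponent of the averaged $L$-operators. For chains with any unit cell the formula holds as an upper limit for all parameters and as a limit for almost all. For independent random parameters with a bounded, compactly supported density it holds almost surely. The same equations bound every eigenvalue of every finite chain. No hermiticity, positivity or hypothesis on Bethe roots is assumed.

\vspace{0.5cm}\noindent{\it PACS:} 05.50.+q, 02.30.Ik, 75.10.Pq
\end{abstract}

\section{Introduction}

The $\tau_2$-model \cite{BS} is the spin chain built from cyclic representations of the six-vertex Yang--Baxter algebra at a $p$-th root of unity. It has six free complex parameters on each site, and its special cases include the auxiliary model of the chiral Potts model \cite{BBP} and Baxter's $Z_p$ clock chain \cite{Bax89}. The spectrum of a finite periodic chain has been described by functional relations \cite{BS,Tar,Bax04}, by separation of variables \cite{GIPS,GN}, and by the inhomogeneous $T-Q$ relation of Xu, Cao, Cui, Yang, Shi and Wang \cite{Xu}. None of these descriptions tells which of the $p^N$ eigenvalues is the largest, or how large it is. This is the information needed for the free energy.

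To our knowledge the free energy has been obtained only in special situations. For $p=2$ the model is one of free fermions \cite{GIPS}. With open boundaries the quantum determinant vanishes and the eigenvalues factorize \cite{Bax04}. For homogeneous parameters on the chiral Potts curve Baxter found an integral formula, using analyticity properties of the dominant eigenvalue (see \cite{Bax06}). In general the transfer matrix is neither Hermitian nor positive, and the open chain is not a reliable guide. Alcaraz and Batchelor \cite{AB} observed numerically that closing the clock chain changes its bulk energy. For that chain, finite-size equations and the ground-state branch were recently obtained in \cite{LLB}, and an extended critical phase was found numerically in \cite{LB}.

In this paper we compute the free energy of the general periodic model. The answer is simplest for $p=3$. Consider a homogeneous chain, let $\varphi(z)$ be the logarithm of the modulus of the quantum determinant of one site, and let $\gamma(z^3)$ be the logarithm of the spectral radius of its averaged $L$-operator. On the ray $z=e^\xi$ the free energy is the component $G_1$ of the unique solution of
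\begin{equation}\label{p3}
\begin{aligned}
2G_1&=K*\max\{G_2,\ \varphi(-z)\},\qquad K(\xi)=\frac{3}{2\pi\cosh(3\xi/2)},\\
2G_2&=K*\max\{\gamma(z^3)+G_1,\ \varphi(z)+2G_1,\ \varphi(qz)+\varphi(z/q)\}.
\end{aligned}
\end{equation}
Other rays are reached by rotating $\varphi$ and $\gamma$. Theorem \ref{main} gives the result for all odd $p$, all unit cells, and random chains.

The equations have the form of a zero-temperature thermodynamic Bethe Ansatz \cite{TS}. We obtain them from the fusion relations along a continued fraction, which are due to Kuniba, Sakai and Suzuki \cite{KSS} for the XXZ chain. The usual passage to integral equations \cite{KP} assumes that the eigenvalues have no zeros in certain strips, which cannot be expected for complex parameters. We replace this assumption by three steps. First, subharmonicity turns the fusion relations into inequalities valid for every eigenvalue. Second, a continuity argument shows that the resulting bound is attained when the data are real and positive. Third, an exact formula for the torus partition function makes the free energy convex in $(\varphi,\gamma)$ and invariant under complex conjugation. The bound sees only the symmetrized data, so it is attained in general.

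Section 2 defines the transfer matrix. Section 3 gives the functional relations and the torus formula. Section 4 states the results on the largest eigenvalue, and section 5 concludes. The longer proofs are in Appendices A, B and C.

\section{Transfer matrix}

Let $p\ge3$ be odd and let $q$ be a primitive $p$-th root of unity. We write
\begin{equation}
q=e^{\pm i\theta},\qquad \theta=\pi\ell/p,\qquad 0<\ell<p,\quad \ell\text{ even},\quad \gcd(\ell,p)=1 .
\end{equation}
On $\C^p$ put $X|m\rangle=q^m|m\rangle$ and $Z|m\rangle=|m+1\rangle$, $m\in\mathbb Z_p$. A {\it site} is a point $s=(d^\pm,f^\pm,g^\pm,h^\pm)$ of the irreducible six-dimensional variety
\begin{equation}
\cS:\qquad g^-h^-=f^-d^+,\qquad g^+h^+=f^+d^- .
\end{equation}
Where $g^+g^-\neq0$ we use $(d^\pm,f^\pm,g^\pm)$ as coordinates. The $L$-operator is
\begin{equation}\label{L}
L_s(z)=\begin{pmatrix} zd^+X+d^-X^{-1}& z(g^+X^{-1}+g^-X)Z\\ (h^+X^{-1}+h^-X)Z^{-1}& zf^+X^{-1}+f^-X\end{pmatrix}.
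\end{equation}
It is that of \cite{Xu}, multiplied by $e^u$ and conjugated by a diagonal matrix, with $z=e^{2u}$.

A chain is a word $w=s_N\cdots s_1$. Let ${\bf A}(z)$ and ${\bf D}(z)$ be the diagonal entries of $L_{s_N}(z)\cdots L_{s_1}(z)$, where the $n$-th factor acts on the $n$-th copy of $\C^p$. The transfer matrices $t_w(z)={\bf A}(z)+{\bf D}(z)$ commute \cite{BS}, so their eigenvalues are polynomials $\Lambda(z)$ of degree at most $N$. The partition function on an $M\times N$ torus is $\Tr t_w(z)^M$, and
\begin{equation}
r_w(z):=\max_\Lambda|\Lambda(z)|=\limsup_{M\to\infty}|\Tr t_w(z)^M|^{1/M}.
\end{equation}
Our aim is the limit of $N^{-1}\log r_w(z)$, which we call the free energy.

\section{Properties of the transfer matrix}

\subsection{Average values and the spectrum}

For a polynomial $a$ define its average by $\av a(z^p)=\prod_{j=1}^pa(q^jz)$. The quantum determinant and the averaged $L$-operator of a site are
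\begin{gather}
\delta_s(z)=d^+f^+z^2-(q^{-1}g^+h^-+qg^-h^+)z+d^-f^-,\\
\cL_s(x)=\begin{pmatrix}(d^+)^px+(d^-)^p&\big((g^+)^p+(g^-)^p\big)x\\ (h^+)^p+(h^-)^p&(f^+)^px+(f^-)^p\end{pmatrix},
\end{gather}
and $\det\cL_s=\av{\delta_s}$. For a word we set
\[
\delta_w=\delta_{s_N}\cdots\delta_{s_1},\qquad \cT_w=\cL_{s_N}\cdots\cL_{s_1},\qquad P_w=\tr\cT_w,
\]
and denote the spectral radius of $\cT_w(x)$ by $\rho_w(x)$.

Given polynomials $\Lambda$ and $\delta$, the fusion hierarchy is defined by $\Lambda_0=0$, $\Lambda_1=1$ and
\begin{equation}
\Lambda_{n+1}(z)=\Lambda(zq^{n-1})\Lambda_n(zq^{-1})-\delta(zq^{n-2})\Lambda_{n-1}(zq^{-2}).
\end{equation}
Thus $\Lambda_2=\Lambda$, and $\Lambda_n$ is a tridiagonal determinant which is unchanged by $q\to q^{-1}$. The combination $\Lambda_{p+1}(z)-\delta(z)\Lambda_{p-1}(z)$ is a polynomial $\Phi[\Lambda,\delta]$ in $z^p$ (see the proof of Lemma \ref{bil}). The truncation identity \cite{BS,Tar,Bax04}, in the form given in \cite[section 4.1]{Xu}, states that every eigenvalue of $t_w$ satisfies
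\begin{equation}\label{func}
\Phi[\Lambda,\delta]=P
\end{equation}
with $(\delta,P)=(\delta_w,P_w)$.

We also use (\ref{func}) for arbitrary $\delta$ and $P$ of degrees at most $2N$ and $N$. It is then a system of $N+1$ equations of degree $p$ for the coefficients of $\Lambda$. Its leading part $\av\Lambda$ vanishes only at $\Lambda=0$. Hence it has a multiset $\Sol(\delta,P)$ of exactly $p^{N+1}$ solutions. These depend continuously on $(\delta,P)$, and their power sums are polynomials in $(\delta,P)$.

\begin{Lemma}\label{spec}
The eigenvalues of the $p$ matrices $q^m{\bf A}(z)+q^{-m}{\bf D}(z)$, $m\in\mathbb Z_p$, counted with algebraic multiplicity, form $\Sol(\delta_w,P_w)$.
\end{Lemma}

\begin{proof}
The twist rescales the parameters of $s_N$ without changing $\delta_{s_N}$ or $\cL_{s_N}$, so all these eigenvalues solve (\ref{func}). If $f^\pm=g^\pm=h^\pm=0$ on every site, they are $q^m\prod_n(zd_n^+q^{k_n}+d_n^-q^{-k_n})$, and for generic $d_n^\pm$ these $p^{N+1}$ polynomials are distinct. Since $\cS^N$ is irreducible, the eigenvalues are distinct, and so exhaust $\Sol$, on a dense set of words. Continuity gives the general case.
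\end{proof}

Completeness is known for generic parameters \cite{GN}, and with multiplicities for the clock chain \cite{LLB}. The lemma only puts it in the form we need.

\subsection{Fusion hierarchy along the continued fraction}

For an integer vector $v=(k,n)$ put $n_v=n$ and $\theta_v=n\theta-k\pi$. Start from the pair $\{(0,1),(1,1)\}$, whose angles have opposite signs, and repeat the following step. Let $v$ be the sum of the current pair. If $\theta_v\ne0$, call $v'$ the member of the pair whose angle has sign opposite to $\theta_v$, call $v''$ the other member, and continue with $\{v,v'\}$. The process stops at $v_*=(\ell,p)$, where the two members are named $v',v''$ in either order.

Let $\cV$ be the set of sums so formed. Its first element is $o=(1,2)$, and the successor of $v\ne v_*$ is $v^+=v+v'$. For $\theta=2\pi/p$ with $p=2l+1$, as in \cite{Xu}, it consists of $(1,2),\dots,(1,l+1),(2,p)$. Put $\alpha_v=|\theta_{v'}|$. The vectors $v,v'$ form a basis of $\mathbb Z^2$, and
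\begin{equation}\label{angles}
\pi/p\le\alpha_v<\pi/2,\qquad\quad |\theta_v|<\alpha_{v'}\quad\text{if }v'\in\cV .
\end{equation}
Indeed, the $\alpha_v$ are non-increasing positive multiples of $\pi/p$ starting from $\min(\theta,\pi-\theta)$. Also $|\theta_v|=\alpha_{v'}-j|\theta_{v'}|$, where $j\ge1$ counts the steps since $v'$ was formed.

For $v=(k,n)$ define
\begin{equation}\label{Sv}
S_v(z)=\Lambda_n\big((-1)^{k+1}z\big),\qquad \delta_v(z)=\prod_{j=1}^n\delta\big((-1)^{k+1}q^{n+1-2j}z\big).
\end{equation}
Then $S_o=\Lambda$, and $S_v=1$ for the two initial vectors.

\begin{Lemma}\label{bil}
For $v\in\cV$, $v\neq v_*$,
\begin{equation}\label{T1}
S_v(ze^{i\alpha_v})S_v(ze^{-i\alpha_v})=S_{v^+}(z)S_{v''}(z)+\delta_{v''}(z)S_{v'}(ze^{i\theta_v})S_{v'}(ze^{-i\theta_v}).
\end{equation}
For $v=v_*$, with $\Phi=\Phi[\Lambda,\delta]$ evaluated at $z^p$ and the other functions on the right at $z$,
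\begin{equation}\label{T2}
S_v(ze^{i\alpha_v})S_v(ze^{-i\alpha_v})=\Phi\,S_{v'}S_{v''}+\delta_{v'}S_{v''}^2+\delta_{v''}S_{v'}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $\av\delta(z^p)\ne0$. For $j$ of fixed parity let $\psi_j\in\C^2$ be a fundamental solution of $\psi_{j+2}=\Lambda(zq^j)\psi_j-\delta(zq^{j-1})\psi_{j-2}$, and put $[a,b]=\det(\psi_a,\psi_b)$. Then
\[
[a,a+2]=\delta(zq^{a-1})[a-2,a],\qquad [a,a+2n]=[a,a+2]\,\Lambda_n(zq^{a+n}).
\]
Write $\delta^{[n]}(z)=\prod_{j=1}^n\delta(zq^{n+1-2j})$. The Pl\"ucker relation for the indices $\pm(n+m)$, $\pm(n-m)$ gives
\begin{equation}\label{pl}
\Lambda_n(zq^m)\Lambda_n(zq^{-m})=\Lambda_{n+m}(z)\Lambda_{n-m}(z)+\delta^{[n-m]}(z)\Lambda_m(zq^n)\Lambda_m(zq^{-n}).
\end{equation}
By periodicity $\psi_{j+2p}=W\psi_j$ for a matrix $W$, so $[a,b+2p]+[a+2p,b]=[a,b]\tr W$. The choice $b=a+2$ gives $\tr W=\Lambda_{p+1}-\delta\Lambda_{p-1}$ at $zq^{a+1}$. As $a$ is arbitrary, this depends only on $z^p$. The choice $a=-p-m$, $b=m-p$ gives
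\[
\Lambda_{p+m}(z)=\Phi\,\Lambda_m(z)+\delta^{[m]}(z)\Lambda_{p-m}(z).
\]
Now let $v=(k,n)$ and $v'=(k',m)$. Replacing $z$ by $(-1)^{k+k'+1}z$ in (\ref{pl}) gives (\ref{T1}). For $v=v_*$ the integer $k$ is even and $k'$ is odd, and the last display gives (\ref{T2}).
\end{proof}

\subsection{Partition function on the torus}

Multiplying $d^+,f^+,g^\pm$ by a constant rescales $z$, so we work at $z=1$. The column transfer matrix of height $M$ acts on $(\C^2)^{\otimes M}$ by
\begin{equation}
\pi(s)=p^{-1}\tr_{\C^p}\big(L_s^{(1)}(1)\cdots L_s^{(M)}(1)\big),\qquad \pi(w)=\pi(s_N)\cdots\pi(s_1),
\end{equation}
where $L_s^{(a)}$ acts on the $a$-th copy of $\C^2$. Summing over the lattice by columns gives $\Tr t_w(1)^M=p^N\tr\pi(w)$, and therefore
\begin{equation}\label{col}
|\tr\pi(w)|\le r_w(1)^M .
\end{equation}
Since $X^2L_sX^{-2}=q^{\sigma^z}L_sq^{-\sigma^z}$, the matrices $\pi(s)$ commute with $(q^{\sigma^z})^{\otimes M}$. Let $\cW$ be the fixed space of this operator. Averaging over the twists in Lemma \ref{spec} gives
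\begin{equation}\label{Z}
\tr_\cW\pi(w)=\cZ_M(\delta_w,P_w),\qquad \cZ_M(\delta,P):=p^{-N-1}\sum_{\Lambda\in\Sol(\delta,P)}\Lambda(1)^M .
\end{equation}
The site $e$ with $d^-=f^-=1$ and all other parameters zero has $\delta_e=1$ and $\cL_e=1$, and $\pi(e)$ is the projection onto $\cW$.

For any pair $(\delta,P)$ let $Y_1(x),Y_2(x)$ be the roots of $Y^2-P(x)Y+\av\delta(x)$, and let $\rho(x)$ be the larger of their moduli.

\begin{Proposition}\label{torus}
For each $M$ there are finite multisets $\mathsf A_i,\mathsf B_i\subset\C$ and labels $j(i,x)\in\{1,2\}$, independent of $N$, $\delta$ and $P$, such that $2|\mathsf A_i|+p|\mathsf B_i|=M$ and
\begin{equation}\label{chi}
\cZ_M(\delta,P)=\sum_{i=1}^{\dim\cW}\chi_i,\qquad \chi_i=\prod_{\lambda\in\mathsf A_i}\delta(\lambda)\prod_{x\in\mathsf B_i}Y_{j(i,x)}(x).
\end{equation}
The list of monomials is invariant under complex conjugation of the points $\lambda,x$, and under the exchange of $Y_1(x)$ and $Y_2(x)$ at any one point $x$.
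\end{Proposition}

The proof is in Appendix A. The formula was suggested by the loop algebra symmetry of the six-vertex model \cite{DFM} and the factorization of its auxiliary matrices \cite{Kor,MLP}. In that language $\mathsf A_i$ consists of Bethe roots and $\mathsf B_i$ of zeros of a Drinfeld polynomial. We need neither this identification nor the location of the points.

For functions $\varphi,\gamma:\C\to[-\infty,\infty)$ define
\begin{equation}
E_M[\varphi,\gamma]=\frac1M\max_i\Big(\sum_{\lambda\in\mathsf A_i}\varphi(\lambda)+\sum_{x\in\mathsf B_i}\gamma(x)\Big),\qquad E=\limsup_{M\to\infty}E_M .
\end{equation}
Applied to the powers of a word, (\ref{Z}) and (\ref{chi}) show that the $\chi_i$ are the eigenvalues of $\pi(w)$ on $\cW$. Writing ${\rm spr}$ for the spectral radius, we obtain
\begin{align}
{\rm spr}\,\pi(w)|_\cW&=\exp\big(ME_M[\log|\delta_w|,\log\rho_w]\big),\label{spr}\\
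|\cZ_M(\delta,P)|&\le2^M\exp\big(ME_M[\log|\delta|,\log\rho]\big).\label{Zb}
\end{align}

\section{Largest eigenvalue of the transfer matrix}

\subsection{Integral equations}

For $|\beta|<\alpha$ the symmetrized Poisson kernel of a strip is
\begin{equation}
K_{\alpha,\beta}(\xi)=\frac1\alpha\,\frac{\cos(\pi\beta/2\alpha)\cosh(\pi\xi/2\alpha)}{\cosh(\pi\xi/\alpha)+\cos(\pi\beta/\alpha)} .
\end{equation}
It is positive, has integral $1$, and has Fourier transform $\cosh\beta\kappa/\cosh\alpha\kappa$.

Let $\varphi$ and $\gamma$ be given. For $v=(k,n)$ put
\[
\varphi_v(\xi)=\sum_{j=1}^n\varphi\big((-1)^{k+1}q^{n+1-2j}e^\xi\big).
\]
The unknowns are functions $b_v(\xi)$, $v\in\cV$, and their extensions $G_v(\cdot,\beta)=K_{\alpha_v,\beta}*b_v$. We write $G_v=G_v(\cdot,0)$ and set $G_v\equiv0$ for the two initial vectors. The equations are
\begin{equation}\label{TBA}
\begin{aligned}
2b_v&=\max\{G_{v^+}+G_{v''},\ \ \varphi_{v''}+2G_{v'}(\cdot,\theta_v)\},&& v\ne v_*,\\
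2b_v&=\max\{\gamma(e^{p\xi})+G_{v'}+G_{v''},\ \ \varphi_{v'}+2G_{v''},\ \ \varphi_{v''}+2G_{v'}\},&& v=v_*.
\end{aligned}
\end{equation}
For $p=3$ they reduce to (\ref{p3}). We also use the {\it smooth} system, in which $\max\{A,B,\dots\}$ is replaced by $\log(e^A+e^B+\cdots)$.

Fix a small $\epsilon_0>0$, depending only on $q$. We require each of $\varphi$ and $\gamma$ either to be identically $-\infty$, or to lie in $L^1(e^{-\epsilon_0|\xi|}d\xi)$ on the rays that enter (\ref{TBA}). We exclude the case where both are $-\infty$, in which all quantities defined below are set to $-\infty$.

\begin{Lemma}\label{contr}
Each of the two systems has a unique solution with $G_v(\xi,\beta)=O(e^{\epsilon_0|\xi|})$, and iteration converges to it geometrically. The solution is increasing in $(\varphi,\gamma)$ and depends continuously on them in the weighted $L^1$ norm.
\end{Lemma}

\begin{proof}
Regard either system as a fixed point equation for the finitely many functions $G_v(\cdot,\beta)$ that occur, with norm
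\[
\max_{v,\beta}\ \sup_\xi\ e^{-\epsilon_0|\xi|}|G_v(\xi,\beta)|/\log n_v .
\]
The kernels are $O(e^{-|\xi|})$ by (\ref{angles}). So the map is well defined, monotone, and Lipschitz in the data. Put $n=n_v$ and $m=n_{v'}$. Then
\begin{equation}\label{conc}
\log(n+m)+\log(n-m)<2\log n,\qquad \log m<\log n,\qquad\log(n-m)<\log n .
\end{equation}
Both $\max$ and its smooth version are $1$-Lipschitz for the maximum norm, and $\int K_{\alpha,\beta}\,e^{\epsilon_0|\xi|}d\xi\to1$ as $\epsilon_0\to0$. Hence the map is a contraction for small $\epsilon_0$.
\end{proof}

For other uniqueness proofs for equations of this type see \cite{HR}. We define
\begin{equation}
\F[\varphi,\gamma](e^\xi)=G_o(\xi),
\end{equation}
and define $\F^{\rm s}$ in the same way from the smooth system. At $z=e^{\xi+i\psi}$ we apply these definitions to $\varphi(e^{i\psi}\,\cdot)$ and $\gamma(e^{ip\psi}\,\cdot)$. Put $\varphi^*(z)=\varphi(\bar z)$. Clearly $\F\le\F^{\rm s}$, and uniqueness gives
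\begin{align}
\F[\nu\varphi+2c,\nu\gamma+pc]&=\nu\,\F[\varphi,\gamma]+c\qquad(\nu>0),\label{scale}\\
\F[\tfrac12(\varphi+\varphi^*),\gamma](z)&=\F[\varphi,\gamma](z)\qquad\qquad(z>0).\label{sym}
\end{align}
For (\ref{scale}) replace $G_v$ by $\nu G_v+(n_v-1)c$. For (\ref{sym}) note that the points entering $\varphi_v$ are symmetric about the real axis.

\subsection{Finite chains}

\begin{Theorem}\label{finite}
{\rm(i)} Suppose $\log|\delta|\le\varphi$ and $\log|P|\le\gamma+\log2$. Then every $\Lambda\in\Sol(\delta,P)$ satisfies, for $z\ne0$,
\begin{equation}\label{up}
\log|\Lambda(z)|\ \le\ \F^{\rm s}[\log|\delta|,\log|P|](z)\ \le\ \F[\varphi,\gamma](z)+\log2 .
\end{equation}
{\rm(ii)} Let $\delta$ and $P$ be real, of degrees exactly $2N$ and $N$. Suppose that $\delta>0$ on $\R$, that $\delta$ has no zeros on the lines $q^j\R$, and that $P>0$ on $[0,\infty)$. Then for one $\Lambda\in\Sol(\delta,P)$ the first inequality in {\rm(\ref{up})} is an equality for all $z>0$.
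\end{Theorem}

The proof is in Appendix B. The constant $\log 2$ is sharp, as the one-site chain $e$ shows. Part (ii) is obtained by continuation from $\delta=0$. Continuation from the open chain was used in \cite{LLB} for reflection-symmetric clock chains, there through a Perron--Frobenius argument.

\subsection{Thermodynamic limit}

\begin{Theorem}\label{main}
Fix $z\ne0$.

{\rm(a)} Let $w$ be any word, and put $F=\F[\log|\delta_w|,\log\rho_w]$. The chain $w^N$ of $N$ unit cells satisfies $r_{w^N}(z)\le2e^{NF(z)}$ for every $N$, and
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\frac1N\log r_{w^N}(z)=F(z).
\end{equation}
For Lebesgue-almost every $w$ of a given length the upper limit is a limit.

{\rm(b)} Let $s_1,s_2,\dots$ be independent and identically distributed, with a bounded density of compact support in the coordinates $(d^\pm,f^\pm,g^\pm)\in\C^4\times(\C\setminus0)^2$. Put $w_N=s_N\cdots s_1$ and
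\[
\varphi(z)=\mathbb E\log|\delta_{s_1}(z)|,\qquad\gamma(x)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\|\cT_{w_N}(x)\| .
\]
Then, almost surely,
\begin{equation}
\lim_{N\to\infty}\frac1N\log r_{w_N}(z)=\F[\varphi,\gamma](z).
\end{equation}
\end{Theorem}

The proof is in Appendix C. The upper limit in (\ref{limsup}) cannot be replaced by a limit for all parameters. If $g^+=h^-=1$ and the other parameters vanish, then $F$ is finite, but $L_s$ is off-diagonal and the transfer matrix is zero for odd $N$.

\subsection{Degenerate case and an example}

When $\delta=0$, equation (\ref{func}) becomes Baxter's product relation $\av\Lambda=P$ for the open chain \cite{Bax04}. Only the first entry of each maximum in (\ref{TBA}) survives, so the system is linear. Call its solution $G^0_v$. It is given by convolutions with $\gamma(e^{p\xi})$. The kernel of $G_o^0$ is fixed by the case $P=1+x$, $\Lambda=1+z$ of Appendix B, with the result
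\begin{equation}
F_0(e^\xi):=\F[-\infty,\gamma](e^\xi)=\frac1{2\pi}\int_\R\frac{\sin(\pi/p)}{\cosh(\xi-\eta)+\cos(\pi/p)}\,\gamma(e^{p\eta})\,d\eta .
\end{equation}

\begin{Corollary}
Let $\gamma\not\equiv-\infty$. The periodic free energy $\F[\varphi,\gamma]$ is at least $F_0$. The two agree on the whole ray $z>0$ if, for $G=G^0$, the first entry of every maximum in {\rm(\ref{TBA})} is a largest entry almost everywhere. Otherwise the inequality is strict on the whole ray.
\end{Corollary}

\begin{proof}
Monotonicity gives $b_v\ge b_v^0$. If the stated condition holds, $G^0$ solves (\ref{TBA}). Conversely, $G_o=G_o^0$ at one point forces $b_o=b_o^0$ almost everywhere, because the kernel is positive. Then $2b_o\ge G_{o^+}+G_{o''}$ forces $G_{o^+}=G^0_{o^+}$, and so on along $\cV$. Thus $G^0$ solves (\ref{TBA}).
\end{proof}

As a check in the nonlinear regime take $p=3$ and the site (\ref{tri}) below with $a=1-qz$, $\tilde a=1-z/q$. Then $\varphi=\log|1+z+z^2|$ and $\gamma=\log|1-x|$. This $L$-operator has a two-dimensional composition factor, a six-vertex model with weights $|a|=|b|=|c|=\sqrt3$ at $z=1$. The system (\ref{p3}) is solved by
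\[
G_1=\tfrac12K_{2\pi/3,0}*\varphi,\qquad G_2=K*(\tfrac12\varphi+G_1).
\]
Indeed $\varphi\ge\log(1+z^2)$, which is convex in $\xi$. Hence $G_1\ge\log|1-z|$ and $G_2\ge\varphi(-z)$, so the maxima equal $G_2$ and $\varphi+2G_1$. Fourier transformation gives
\[
F(1)=\log\sqrt3+\int_\R\frac{\sinh^2y\,\cosh y}{y\,\sinh3y\,\cosh2y}\,dy=\log\sqrt3+\frac32\log\frac43 ,
\]
in agreement with Lieb's value for square ice \cite{Lieb}.

\section{Conclusions}

The free energy of the periodic $\tau_2$-model is given by the contracting system (\ref{TBA}) for arbitrary complex parameters, including random ones. It depends on the chain only through the quantum determinant and the Lyapunov exponent of the averaged $L$-operators, and only through their values on finitely many rays. No $Q$-function is needed to compute it. The system also decides exactly when the periodic free energy differs from the value given by the open-chain product formula.

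We have treated odd $p$ and the leading exponential order. Even $p$, the subleading eigenvalues, and the chiral Potts transfer matrix at general complex rapidities are not covered here.

\appendix
\section*{Appendix A: Proof of the torus formula}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

We write $\cZ=\cZ_M$ and restrict all column matrices to $\cW$.

\medskip\noindent{\it Step 1: the pairs $(\delta_w,P_w)$ are Zariski dense.}
Let $\mathcal M_N$ be the space of polynomial matrices $\left(\begin{smallmatrix}A&xB\\C&D\end{smallmatrix}\right)$ with $\deg A,\deg D\le N$ and $\deg B,\deg C\le N-1$. It has dimension $4N+2$, and $\mathcal M_N\mathcal M_{N'}\subset\mathcal M_{N+N'}$. The map $s\mapsto\cL_s$ has dense image in $\mathcal M_1$.

Consider products of $N$ elements of $\mathcal M_1$ whose determinants have $2N$ distinct nonzero zeros. The kernels of the product at the two zeros of the last factor $\cL$ are the kernels of $\cL$. If $\cL'\in\mathcal M_1$ has the same zeros and kernels, then $\cL'\,{\rm adj}\,\cL\in\mathcal M_2$ is divisible by $\det\cL$, so $\cL'\cL^{-1}$ is a constant diagonal matrix. By induction the generic fibres of the product map have dimension at most $2(N-1)$. Its image thus has dimension at least $6N-2(N-1)=4N+2$, and the $\cT_w$ are dense in $\mathcal M_N$.

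Every pair $(P,\Delta)$ of degrees at most $N$ and $2N$ is the trace and determinant of an element of $\mathcal M_N$. To see this, choose $A$ so that $A(P-A)-\Delta$ has no terms of degree $0$ and $2N$, and factor it as $xBC$. So the pairs $(\av{\delta_w},P_w)$ fill a set of the full dimension $3N+2$, and the same holds for $(\delta_w,P_w)$.

Adding the site $e$ to a word in (\ref{Z}) now shows that $\cZ(\delta,P)$ does not depend on $N$.

\medskip\noindent{\it Step 2: $\cZ$ depends on finitely many Taylor coefficients.}
For linear polynomials $a=d^+z+d^-$ and $\tilde a=f^+z+f^-$ consider the site with
\begin{equation}\label{tri}
g^+=1,\qquad g^-=-q^{-1},\qquad h^+=f^+d^-,\qquad h^-=-qf^-d^+ .
\end{equation}
It has $\delta_s=a\tilde a$, and $\cL_s$ is lower triangular with diagonal $\av a,\av{\tilde a}$. We call it triangular. If $a=\tilde a$, then $\cL_s$ is scalar. For a word $c$ in the sites with $a=\tilde a=1-yz$, $y\in\C$, let $a_c$ be the product of its linear factors. Then $(\delta_{cw},P_{cw})=(a_c^2\delta_w,\av{a_c}P_w)$.

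By (\ref{func}), $\cZ$ is homogeneous of degree $M$ when $\delta$ and $P$ have weights $2$ and $p$. Take its part of degree $j$ in $\delta$ and $k$ in $P$, where $2j+pk=M$. By polarization this part equals
\[
\mathfrak l\Big(\prod_{i=1}^j\delta(\lambda_i)\prod_{i=1}^kP(x_i)\Big),
\]
where $\mathfrak l$ is a linear functional on $\C[\lambda_1,\dots,\lambda_j,x_1,\dots,x_k]$, invariant under permutations of the $\lambda$'s and of the $x$'s. Let $\mathfrak a$ be the ideal of all $g$ such that $\mathfrak l(gf)=0$ for every $f$. Let $\mathcal R$ be the algebra spanned by the symmetric polynomials $m_c=\prod a_c(\lambda_i)^2\prod\av{a_c}(x_i)$.

If $\sum_c\kappa_c\pi(c)=0$, then (\ref{Z}) and Step 1 give $\sum_c\kappa_c\cZ(a_c^2\delta,\av{a_c}P)=0$ for all $\delta,P$. The products $\prod\delta(\lambda_i)\prod P(x_i)$ span the symmetric polynomials, so $\sum_c\kappa_cm_c\in\mathfrak a$. Since ${\rm End}\,\cW$ is finite dimensional, $\mathcal R\cap\mathfrak a$ has finite codimension in $\mathcal R$.

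The monic polynomial $\prod(y-\lambda_i)^2\prod(y^p-x_i)$ in $y$ has coefficients in $\mathcal R$. Hence all $\lambda_i$ and $x_i$ are integral over $\mathcal R$, and $\mathfrak a$ has finite codimension in the whole polynomial ring. It therefore contains a nonzero polynomial in each single variable. Consequently there is a polynomial $U\neq0$ such that $\cZ$ is a polynomial function of $\delta$ modulo $U(z^p)$ and $P$ modulo $U(x)$.

\medskip\noindent{\it Step 3: triangular words.}
Let $J=\C[z]/U(z^p)$. For a word $w$ of triangular sites, let $a$ and $\tilde a$ be the products of its linear factors. Every pair of polynomials arises in this way, and
\[
\tr\pi(w)=\zeta(a,\tilde a):=\cZ(a\tilde a,\av a+\av{\tilde a})
\]
is a polynomial function on $J\times J$. This also holds for the empty word, since $\pi(e)=1$ on $\cW$.

The trace does not depend on the order of the letters. So the commutators of these column matrices lie in the radical of the algebra they generate, and the matrices can be triangularized simultaneously. Let $\chi_i(w)$, $1\le i\le\dim\cW$, be the diagonal entries. Distinct characters are linearly independent, so each $\chi_i$ is a linear combination of functions $w\mapsto\tr\pi(wu)$ with $u$ triangular. It is therefore a multiplicative polynomial function on $J\times J$, equal to $1$ at $(1,1)$. The unit group of $J\times J$ is the product of a torus and a unipotent group. Hence $\chi_i$ is a monomial in the values $a(\lambda),\tilde a(\lambda)$ at the zeros $\lambda$ of $U(z^p)$. In particular $\zeta=\sum_i\chi_i$ depends only on these values.

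\medskip\noindent{\it Step 4: general data.}
Suppose that $\av\delta$ and $P^2-4\av\delta$ do not vanish at the zeros of $U$. Then $Y^2-PY+\av\delta=0$ has an invertible root $Y\in\C[x]/U$. Put $a(z)=Y^{1/p}(z^p)$ and $\tilde a=\delta/a$ in $J$. Then $\cZ(\delta,P)=\zeta(a,\tilde a)$. The values of $a$ and $\tilde a$ can be chosen to depend only on the values $\delta(\lambda)$ and $P(x)$. Thus $\cZ$ is a polynomial in those values.

Substitute $P=Y_1+Y_2$ and use $Y_1Y_2=\av\delta$. This writes $\cZ$ as a linear combination of monomials of the form (\ref{chi}), in which for each $x$ at most one of $Y_1(x),Y_2(x)$ occurs. Under $\delta=a\tilde a$, $Y_1=\av a$, $Y_2=\av{\tilde a}$, distinct such monomials become distinct monomials in the independent variables $a(\lambda),\tilde a(\lambda)$. The expansion is therefore unique, and comparison with Step 3 gives (\ref{chi}). Uniqueness also gives the symmetry in $Y_1(x),Y_2(x)$. Finally $\Phi$ has real coefficients, hence so does $\cZ$, and this gives the symmetry under conjugation. \hfill$\Box$

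\section*{Appendix B: Proof of the finite-chain bounds}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

\noindent{\it Part (i).}
By rotation we may take $z>0$. For $\Lambda\in\Sol(\delta,P)$ put
\[
\hat b_v(\xi)=\tfrac12\log|S_v(e^{\xi+i\alpha_v})S_v(e^{\xi-i\alpha_v})|,\qquad\hat G_v(\cdot,\beta)=K_{\alpha_v,\beta}*\hat b_v .
\]
The function $\log|S_v|$ is subharmonic and of logarithmic growth, so
\begin{equation}\label{poisson}
\tfrac12\log|S_v(e^{\xi+i\beta})S_v(e^{\xi-i\beta})|\le\hat G_v(\xi,\beta)\qquad(|\beta|<\alpha_v).
\end{equation}
Equality holds if $S_v$ has no zeros in $|\arg z|<\alpha_v$.

Let $\Psi$ be the smooth fixed point map with data $(\log|\delta|,\log|P|)$, and $G^{\rm s}$ its fixed point. Lemma \ref{bil}, the triangle inequality, (\ref{angles}) and (\ref{poisson}) give $\hat G\le\Psi(\hat G)$. The family $G'=\max(\hat G,G^{\rm s})$ has finite norm even if some $S_v$ vanish identically, and $G'\le\Psi(G')$. Iterating gives $G'\le G^{\rm s}$, which is the first inequality of (\ref{up}).

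Now let $G$ solve (\ref{TBA}) with data $(\varphi,\gamma)$. The identities
\[
n^2=(n+m)(n-m)+m^2,\qquad p^2=2m(p-m)+m^2+(p-m)^2
\]
show that $\tilde G_v=G_v+\log n_v$ satisfies $\Psi(\tilde G)\le\tilde G$. Hence $G^{\rm s}\le\tilde G$. Since $n_o=2$, this is the second inequality.

\medskip\noindent{\it Part (ii).}
Replace $\delta$ by $\sigma\delta$, $0\le\sigma\le1$. Call $\Lambda\in\Sol(\sigma\delta,P)$ {\it good} if it is real and, for every $v\in\cV$, the real polynomial $S_v$ has degree $(n_v-1)N$, satisfies $S_v(0)>0$, and has no zeros in $|\arg z|\le\alpha_v$. The hypotheses make each $\delta_v$ positive on $[0,\infty)$, with positive leading coefficient. So for a good solution at $\sigma=1$ all terms of (\ref{T1}) and (\ref{T2}) are positive for $z>0$, and (\ref{poisson}) is an equality. Then $\hat G=\Psi(\hat G)$, and $\log\Lambda=\F^{\rm s}$ on $z>0$. It remains to show that the set of $\sigma$ admitting a good solution contains $0$ and is open and closed.

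{\it The case $\sigma=0$.} Each zero of $P$ has exactly one $p$-th root $z_j$ with $|\arg(-z_j)|<\pi/p$. The real polynomial $\Lambda=P(0)^{1/p}\prod_j(1-z/z_j)$ solves $\av\Lambda=P$. Here $S_v$ is a product of rotated copies of $\Lambda$. The argument of each of its zeros is within less than $\pi/p$ of some $\theta_u$, where $u\equiv v$ modulo $2$ and $|n_u|<n_v$. Write $u=av+bv'$, with $a$ odd and $b$ even. The condition $|n_u|<n_v$ forces $ab<0$. Since $\theta_v\theta_{v'}\le0$, we get $|\theta_u|\ge2\alpha_v$. By (\ref{angles}) the zeros lie outside $|\arg z|\le\alpha_v$, so $\Lambda$ is good.

{\it Openness.} Let $\Lambda$ be good, and let $\dot\Lambda$ be a real variation of degree at most $N$ with $\dot\Phi=0$. The function $\omega_v=\dot S_v/S_v$ is bounded and holomorphic in $|\arg z|\le\alpha_v$. Take the logarithmic derivative of (\ref{T1}) at $z>0$. It expresses $2\,{\rm Re}\,\omega_v(ze^{i\alpha_v})$ as a convex combination of
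\[
\omega_{v^+}(z)+\omega_{v''}(z)\qquad\text{and}\qquad2\,{\rm Re}\,\omega_{v'}(ze^{i\theta_v}).
\]
For (\ref{T2}) the three terms are $\omega_{v'}+\omega_{v''}$, $2\omega_{v''}$ and $2\omega_{v'}$. By the maximum principle and (\ref{conc}), the number $\max_v\sup|{\rm Re}\,\omega_v|/\log n_v$ is at most a proper fraction of itself. So it vanishes, and $\dot\Lambda=0$. The implicit function theorem gives real solutions for nearby $\sigma$. They are good, because the conditions on $S_v$ are open.

{\it Closedness.} Let good solutions be given for a sequence of parameters tending to $\sigma>0$. They are bounded, so a subsequence converges to a real solution. In the limit every $S_v$ is nonnegative on $[0,\infty)$. Hence (\ref{T1}) and (\ref{T2}) give
\[
|S_v(ze^{i\alpha_v})|^2\ge\sigma^{n_{v''}}\delta_{v''}(z)\,|S_{v'}(ze^{i\theta_v})|^2\qquad(z\ge0).
\]
Argue by induction along $\cV$. By (\ref{angles}) the right side is positive on $[0,\infty)$ and has degree $2(n_v-1)N$. So $S_v$ has full degree, $S_v(0)>0$, and $S_v$ has no zeros on the boundary of its sector. By Hurwitz's theorem it has none inside. Thus the limit is good. \hfill$\Box$

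\section*{Appendix C: Proof of the thermodynamic limit}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

By rescaling we take $z=1$. For a polynomial $a$ put $a^*(z)=\overline{a(\bar z)}$. The following lemma transfers Theorem \ref{finite}(ii) to complex data.

\begin{Lemma}\label{key}
Let $\varphi,\gamma:\C\to[-\infty,\infty)$ satisfy $\sum_{j=1}^p\varphi(q^jz)\le2\gamma(z^p)$. Let $\delta'=aa^*$ for some polynomial $a$, and let $P'$ be a real polynomial, nonnegative on $[0,\infty)$. Suppose that, for some $\nu>0$ and $c\geq0$,
\[
\log|\delta'|\le\nu(\varphi+\varphi^*)+2c,\qquad\log|P'|\le\nu(\gamma+\gamma^*)+pc\qquad\text{on }\C.
\]
Then $\F[\log|\delta'|,\log|P'|](1)\le2\nu E[\varphi,\gamma]+c+2\log2$.
\end{Lemma}

\begin{proof}
Choose $N\ge\deg a,\deg P'$. Perturbing $a$ and adding a small multiple of $1+x^N$ to $P'$ gives data to which Theorem \ref{finite}(ii) applies. If $a\ne0$, the logarithm of its modulus varies continuously in the weighted $L^1$ norm. By Lemma \ref{contr} (monotonicity covers $P'$ and the case $a=0$) and continuity of $\Sol$,
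\[
\F[\log|\delta'|,\log|P'|](1)\le\max_{\Lambda\in\Sol(\delta',P')}\log|\Lambda(1)|=\limsup_{M\to\infty}\frac1M\log|\cZ_M(\delta',P')| .
\]
The function $\rho'$ attached to $(\delta',P')$ satisfies
\[
\rho'\le|P'|+|\av{\delta'}|^{1/2}\le2\exp\big(\nu(\gamma+\gamma^*)+pc\big).
\]
The functional $E_M$ is subadditive, and it is invariant under conjugation by Proposition \ref{torus}. Therefore
\[
E_M[\log|\delta'|,\log\rho']\le2\nu E_M[\varphi,\gamma]+c+p^{-1}\log2 .
\]
Now apply (\ref{Zb}).
\end{proof}

\noindent{\it Part (a): all parameters.}
Put $\varphi=\log|\delta_w|$ and $\gamma=\log\rho_w$. Since $|P_{w^N}|\le2\rho_w^N$, the bound $r_{w^N}\le2e^{NF}$ follows from Theorem \ref{finite}(i) and (\ref{scale}). For the lower bound take
\[
\delta'=(\delta_w\delta_w^*)^{2k},\qquad P'=(P_{w^k}P_{w^k}^*)^2+(\av{\delta_w}\av{\delta_w}^*)^k .
\]
Then $|P'|\le17e^{2k(\gamma+\gamma^*)}$ on $\C$, and $P'\ge e^{4k\gamma}/16$ on $[0,\infty)$. By (\ref{scale}) and (\ref{sym}), Lemma \ref{key} with $\nu=2k$ gives $4kF(1)\le4kE[\varphi,\gamma]+C$, with $C$ independent of $k$. Hence
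\begin{equation}\label{FE}
F(1)\le E[\varphi,\gamma].
\end{equation}
On the other hand, for each fixed $M$, (\ref{col}) and (\ref{spr}) give
\[
\limsup_{N}\frac1N\log r_{w^N}(1)\ge\frac1M\limsup_N\frac1N\log|\tr\pi(w)^N|=\frac1M\log{\rm spr}\,\pi(w)\ge E_M[\varphi,\gamma].
\]
Together with (\ref{FE}) this proves (\ref{limsup}).

\medskip\noindent{\it Part (a): almost all parameters.}
It suffices to show, for each $M$ with $\cW\neq0$ and almost every $w\in\cS^n$, that
\begin{equation}\label{ae}
\liminf_N|\tr\pi(w)^N|^{1/N}\ge{\rm spr}\,\pi(w)|_\cW .
\end{equation}
Outside a proper subvariety the distinct nonzero eigenvalues $\mu_j(w)$ of $\pi(w)$ are locally holomorphic, with constant multiplicities. Suppose $\mu_j=c\mu_i$ with $c$ constant and $\mu_i$ an eigenvalue on $\cW$. Continue both along a path tending to $e^n$, where $\pi$ is the projection onto $\cW$. Then $\mu_i\to1$, while $\mu_j$ tends to $0$ or $1$. So $c=1$. Collecting proportional eigenvalues, we can therefore write locally
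\[
\tr\pi(w)^N=\sum_jc_j(N)\mu_j(w)^N,
\]
where the $\mu_j$ are pairwise non-proportional, the $c_j(N)$ do not depend on $w$, and $c_j(N)\ge1$ for the eigenvalues on $\cW$.

Almost every point lies in a closed coordinate polydisc on which the derivatives $\partial_1\log\mu_j$ are pairwise distinct. For $w_0$ in it let $w_y$ be $w_0$ with its first coordinate shifted by $y/N$, and consider
\[
y\mapsto\tr\pi(w_y)^N\big/\max_j|c_j(N)\mu_j(w_0)^N|,\qquad|y|<2 .
\]
These functions are uniformly bounded. Every limit as $N\to\infty$, with $w_0$ allowed to vary, is a nonzero exponential sum. By Cartan's estimate, the set in $|y|\le1$ where the modulus is below $e^{-\epsilon N}$ has area at most $Ce^{-c\epsilon N}$, uniformly for large $N$. Cover the first coordinate by discs of radius $1/N$. Fubini's theorem and the Borel--Cantelli lemma then give (\ref{ae}).

\medskip\noindent{\it Part (b): regularity of the data.}
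Abbreviate $\delta_N=\delta_{w_N}$, $\cT_N=\cT_{w_N}$ and $\rho_N=\rho_{w_N}$. We use the Remez inequality \cite{BG} in the following form. On a fixed finite-dimensional normed space of Laurent polynomials in the coordinates of finitely many sites,
\begin{equation}\label{remez}
{\rm Prob}\big(|f|\le\eta\|f\|\big)\le C\eta^c\qquad(f\ne0,\ \eta>0).
\end{equation}
It shows that $\log|\delta_s(z)|-2\log(1+|z|)$ has moments bounded uniformly in $z$. Hence $\varphi(z)-2\log(1+|z|)$ is continuous on the Riemann sphere.

For $\gamma$ we use the theorem of Furstenberg and Kifer \cite{FK}. It states that the top Lyapunov exponent of independent matrices $g\in GL_m(\R)$ is continuous, under weak convergence of laws with $\log^+\|g^{\pm1}\|$ uniformly integrable, at every law whose support preserves at most one nontrivial subspace. Apply it to $\cL_s(x)$, and near $x=\infty$ to $\cL_s(x)/x$. Uniform integrability follows from $\det\cL_s=\av{\delta_s}$. As $s$ varies, these matrices are dense in all complex matrices if $x\ne0,\infty$, and in the lower or upper triangular ones if $x=0$ or $\infty$. The law of $s$ has a density, so at most one nontrivial real subspace is preserved. Thus $\gamma(x)-\log(1+|x|)$ is continuous on the sphere.

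\medskip\noindent{\it Part (b): upper bound.}
Almost surely the subharmonic functions $N^{-1}\log|\delta_N|$ and $N^{-1}\log\|\cT_N\|$ converge almost everywhere to $\varphi$ and $\gamma$. By Hartogs' lemma, applied also at infinity, for every $\epsilon>0$ and all large $N$,
\begin{equation}\label{hart}
\log|\delta_N|\le N(\varphi+\epsilon),\qquad\log\|\cT_N\|\le N(\gamma+\epsilon)\qquad\text{on }\C .
\end{equation}
Theorem \ref{finite}(i) and (\ref{scale}) give $\limsup N^{-1}\log r_{w_N}(1)\le\F[\varphi,\gamma](1)$.

\medskip\noindent{\it Part (b): lower bound.}
At each point the two subharmonic functions converge in mean, and their first absolute moments are $O(1+|\xi|)$ along a ray. So they converge in probability in the weighted $L^1$ norm on the rays entering (\ref{TBA}). Choose a realization and a subsequence for which this convergence and (\ref{hart}) hold. Apply Lemma \ref{key} with
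\[
\delta'=\delta_N\delta_N^*,\qquad P'=\sum_{a,b}(\cT_N)_{ab}(\cT_N)_{ab}^*,\qquad\nu=N,\qquad c=N\epsilon+1 .
\]
On $[0,\infty)$ we have $P'\ge\|\cT_N\|^2$. Divide by $2N$ and use (\ref{scale}), (\ref{sym}) and Lemma \ref{contr}. Letting $N\to\infty$ and then $\epsilon\to0$ gives
\begin{equation}\label{FE2}
\F[\varphi,\gamma](1)\le E[\varphi,\gamma].
\end{equation}

Next, for each fixed $x$, almost surely $N^{-1}\log\rho_N(x)\to\gamma(x)$. For $x=0$ this holds because the exponent of a triangular product is the larger diagonal exponent. For $x\ne0$ the polynomial $s\mapsto\tr(\cL_s(x)\cT_{N-1}(x))$ has norm at least $c\|\cT_{N-1}(x)\|$, and the claim follows from (\ref{remez}) and Borel--Cantelli. For fixed $M$ only finitely many points enter $E_M$. So (\ref{spr}) gives, almost surely,
\begin{equation}\label{sprlim}
\frac1N\log{\rm spr}\,\pi(w_N)|_\cW\longrightarrow ME_M[\varphi,\gamma].
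\end{equation}

Finally choose finitely many words $u_j$ whose column matrices span the algebra generated by all $\pi(s)|_\cW$. The trace form is nondegenerate modulo the radical of this algebra. Hence, for every word $w$,
\[
{\rm spr}\,\pi(w)|_\cW\le C\max_j|\tr_\cW\pi(u_jw)| .
\]
Pad each $u_j$ with at least one letter $e$ to a common length $k$. Since $\pi(e)$ projects onto $\cW$, the polynomial $u\mapsto\tr\pi(uw)$ on $\cS^k$, with the trace now over the whole space, has norm at least $c\,{\rm spr}\,\pi(w)|_\cW$. Condition on $w=w_{N-k}$ and apply (\ref{remez}) and Borel--Cantelli. Almost surely, for every $\epsilon>0$ and all large $N$,
\[
|\tr\pi(w_N)|\ge e^{-\epsilon N}\,{\rm spr}\,\pi(w_{N-k})|_\cW .
\]
By (\ref{col}) and (\ref{sprlim}), $\liminf N^{-1}\log r_{w_N}(1)\ge E_M[\varphi,\gamma]$ for every $M$. Inequality (\ref{FE2}) completes the proof. \hfill$\Box$

\begin{thebibliography}{99}
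\bibitem{BS} V.\,V. Bazhanov and Yu.\,G. Stroganov, {\it J. Stat. Phys.} {\bf 59} (1990) 799.
\bibitem{BBP} R.\,J. Baxter, V.\,V. Bazhanov and J.\,H.\,H. Perk, {\it Int. J. Mod. Phys.} {\bf B 4} (1990) 803.
\bibitem{Bax89} R.\,J. Baxter, {\it Phys. Lett.} {\bf A 140} (1989) 155.
\bibitem{Tar} V.\,O. Tarasov, {\it Int. J. Mod. Phys.} {\bf A 7}, Suppl. 1B (1992) 963.
\bibitem{Bax04} R.\,J. Baxter, {\it J. Stat. Phys.} {\bf 117} (2004) 1.
\bibitem{GIPS} G. von Gehlen, N. Iorgov, S. Pakuliak and V. Shadura, {\it J. Phys.} {\bf A 39} (2006) 7257.
\bibitem{GN} N. Grosjean and G. Niccoli, {\tt arXiv:1205.4614}.
\bibitem{Xu} X. Xu, J. Cao, S. Cui, W.-L. Yang, K. Shi and Y. Wang, {\it Off-diagonal Bethe Ansatz solution of the $\tau_2$-model}, {\tt arXiv:1507.03367}.
\bibitem{Bax06} R.\,J. Baxter, {\tt arXiv:cond-mat/0602367}, section 2, and references therein.
\bibitem{AB} F.\,C. Alcaraz and M.\,T. Batchelor, {\tt arXiv:1802.04453}.
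\bibitem{LLB} Y. Li, D.\,C. Liu and M.\,T. Batchelor, {\tt arXiv:2608.18633}.
\bibitem{LB} D.\,C. Liu and M.\,T. Batchelor, {\tt arXiv:2612.07636}.
\bibitem{TS} M. Takahashi and M. Suzuki, {\it Prog. Theor. Phys.} {\bf 48} (1972) 2187.
\bibitem{KSS} A. Kuniba, K. Sakai and J. Suzuki, {\it Nucl. Phys.} {\bf B 525} (1998) 597.
\bibitem{KP} A. Kl\"umper and P.\,A. Pearce, {\it Physica} {\bf A 183} (1992) 304.
\bibitem{DFM} T. Deguchi, K. Fabricius and B.\,M. McCoy, {\it J. Stat. Phys.} {\bf 102} (2001) 701.
\bibitem{Kor} C. Korff, {\tt arXiv:math-ph/0302002} and {\tt arXiv:math-ph/0305035}.
\bibitem{MLP} Y. Miao, J. Lamers and V. Pasquier, {\tt arXiv:2012.10224}.
\bibitem{HR} L. Hilfiker and I. Runkel, {\tt arXiv:1708.00001}.
\bibitem{Lieb} E.\,H. Lieb, {\it Phys. Rev.} {\bf 162} (1967) 162.
\bibitem{BG} Yu.\,A. Brudnyi and M.\,I. Ganzburg, {\it Math. USSR Izv.} {\bf 7} (1973) 345.
\bibitem{FK} H. Furstenberg and Y. Kifer, {\it Israel J. Math.} {\bf 46} (1983) 12.
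\end{thebibliography}

\end{document}
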